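\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def \PP {\mathbb{P}}
\def \CC {\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Uniformisation by square roots in genus three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Zariski proved that a very general curve of genus at least seven has no map to the line with solvable monodromy. He asked whether some cover of the curve might have one, and thought this unlikely. If only square roots are allowed then the analogue of his theorem holds from genus three onwards, and the same question arises there.

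In this paper we answer the question for square roots in genus three and four, where passing to a cover does help. Every curve of genus at most four over an algebraically closed field is dominated by a tower of double covers of the line. Three double covers suffice in genus three, and this is optimal, while five suffice in genus four. We deduce that every non-zero abelian variety of dimension at most four receives a non-constant map from such a tower, and we give applications to constructible points over number fields.

\end{abstract}

\section*{Introduction}

A curve of positive genus cannot be parametrised by rational functions, so it is natural to ask whether it can be parametrised by radicals. There are two versions of this problem. Following~\cite{PS} we say that a curve $C$ is \emph{rationally uniformised by radicals} if it has a map to $\PP^1$ with solvable monodromy. In this case the parameter is itself a rational function on $C$. We say that $C$ is \emph{algebraically uniformised by radicals} if some finite cover of $C$ has such a map. In this case a point of $C$ may correspond to several values of the parameter. The first version was posed by Enriques and settled by Zariski.

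\begin{theorem}[Zariski's theorem]

A very general complex curve of genus $g$ is rationally uniformised by radicals if and only if $g \leq 6$.

\end{theorem}

\begin{proof}

See~\cite{Zariski}, or the account in the introduction of~\cite{PS}.

\end{proof}

In the same paper Zariski raised the second version, and said that he did not expect covers to make every curve solvable. The two notions do differ for special curves. Examples of genus seven and nine were found in~\cite{PS} and~\cite{PRS}, but these lie in proper subvarieties of the moduli space. The question is also related to the existence of solvable points on curves over number fields, see~\cite{Rawson}.

One can pose both versions with a restricted supply of radicals. For cube roots this has been studied with a view to cryptography. Icart~\cite{Icart} parametrised elliptic curves using a cube root, and Couveignes and Lercier~\cite{CL} did the same for curves of genus two over an algebraically closed field. We consider square roots, which correspond to constructions by ruler and compass. Curves of genus at most two need only one. A general curve of genus at least three is not rationally uniformised by square roots, since it has no involution. The form of Zariski's question for square roots is whether such a curve can nevertheless be algebraically uniformised by them. As far as we know this has not previously been decided in any genus. We decide it in the first two cases.

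\begin{theorem}[Uniformisation by square roots]
\label{thm:main}

Let $C$ be a curve of genus $g \leq 4$ over an algebraically closed field. Then there are morphisms of curves
\[ T_n \rightarrow T_{n-1} \rightarrow \cdots \rightarrow T_0 = \PP^1, \]
each of degree two, and a non-constant morphism $T_n \rightarrow C$. One can take $n \leq 3$ if $g = 3$ and $n \leq 5$ if $g = 4$. For a very general complex curve of genus three one cannot take $n < 3$.

\end{theorem}

So the analogue of Zariski's expectation, that a cover achieves nothing new for a general curve, is false for square roots. It is also false for nilpotent monodromy groups. We do not settle Zariski's original question, which allows all radicals and concerns genus at least seven. Nor do we settle the question for square roots in genus at least five.

We begin by recording the elementary properties of towers of double covers. We then recall the cubic resolvent of a map of degree four. This is a trigonal curve, and two further square roots lead from it to a cover of the original curve. In general its genus is one more than the genus we started with, so nothing is gained. However each fibre which is twice a divisor lowers this genus by one.

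With this in hand we look for maps having two such fibres. In genus at most four every point of order two on the Jacobian of a non-hyperelliptic curve provides one, and so we can induct on the genus. The closest earlier argument is that of~\cite{CL}, where a trigonal map is chosen so that its quadratic resolvent has small genus. Ours is the counterpart for quartic equations.

Finally we show that towers specialise. This extends the result to all characteristics, and together with the theory of Prym varieties it gives the same conclusion for abelian varieties of dimension at most four. We finish with the consequences over number fields.

Throughout $k$ denotes an algebraically closed field, which has characteristic zero in Sections~\ref{sec:resolvent} to~\ref{sec:descent}. Curves are smooth, projective and irreducible unless they arise as images. The genus of $C$ is $g(C)$ and its Jacobian is $J(C)$. The monodromy group of a separable map of curves is the Galois group of the Galois closure of the corresponding field extension. Very general means outside a countable union of proper closed subsets of the moduli space.

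\section{Towers of double covers}

It will be convenient to keep track of how many square roots we use.

\begin{definition}

A \emph{tower of height $n$} is a curve $T = T_n$ together with morphisms $T_n \rightarrow \cdots \rightarrow T_0 = \PP^1$ of degree two. For a projective scheme $X$ over $k$ we write $s(X)$ for the least height of a tower admitting a non-constant morphism to $X$. We set $s(X) = \infty$ if there is no such tower.

\end{definition}

Outside characteristic two each $k(T_i)$ is obtained from $k(T_{i-1})$ by adjoining a square root. For a curve $C$ the inequality $s(C) \leq n$ then says that $C$ can be parametrised using $n$ nested square roots.

\begin{lemma}[Moving along a cover]
\label{lem:covers}

Let $C \rightarrow C'$ be a non-constant morphism of curves. Then $s(C') \leq s(C)$. If the morphism has degree two then $s(C) \leq s(C') + 1$.

\end{lemma}

\begin{proof}

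The first claim follows by composing maps. For the second let $T \rightarrow C'$ be a non-constant map from a tower of height $n$. A compositum of $k(T)$ and $k(C)$ over $k(C')$ has degree at most two over $k(T)$. It is therefore the function field of a tower of height at most $n+1$, and it contains $k(C)$.

\end{proof}

In particular $s(C) \leq 1$ when $C$ is hyperelliptic or has genus at most two. From genus three onwards a general curve has no non-trivial automorphism, and this rules out using the curve itself as the tower.

\begin{proposition}[General curves need a cover]
\label{prop:rational}

Let $C$ be a curve with trivial automorphism group. Then no separable map $C \rightarrow \PP^1$ has nilpotent monodromy.

\end{proposition}

\begin{proof}

Suppose that $M$ is the Galois closure of such a map, with nilpotent group $G$, and write $k(C) = M^H$. Since $C$ is not $\PP^1$ the subgroup $H$ is proper. A proper subgroup of a nilpotent group is properly contained in its normaliser. So $N_G(H)/H$ is a non-trivial group acting faithfully on $C$, a contradiction.

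\end{proof}

\section{The resolvent curve}
\label{sec:resolvent}

The classical solution of the quartic equation reduces it to a cubic equation followed by two square roots. Let us describe this for a map of curves. For simply branched maps it underlies the trigonal construction of Recillas~\cite{Recillas}, and ramified versions are studied in~\cite{LO}.

\begin{construction}

Let $f: C \rightarrow \PP^1$ have degree four. Let $M$ be the Galois closure of $k(C)$ over $k(\PP^1)$, with group $G \subset S_4$. Thus $G$ is transitive on $\{1,2,3,4\}$ and $k(C) = M^H$, where $H$ is the stabiliser of $1$. The group $G$ acts on the three partitions
\[ 12|34, \qquad 13|24, \qquad 14|23. \]
We call $f$ \emph{primitive} if this action is transitive. In that case let $P \subset G$ be the stabiliser of $12|34$. The \emph{resolvent curve} of $f$ is the curve $Y$ with function field $M^P$. It comes with a map $Y \rightarrow \PP^1$ of degree three.

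\end{construction}

\begin{lemma}[Two square roots from the resolvent]
\label{lem:ferrari}

If $f$ is not primitive then $s(C) \leq 2$. If $f$ is primitive with resolvent curve $Y$ then $s(C) \leq s(Y) + 2$.

\end{lemma}

\begin{proof}

An intransitive action on three objects has a fixed point. So if $f$ is not primitive then $G$ preserves one of the partitions. The stabiliser of the block containing $1$ has index two in $G$ and contains $H$ with index two. Hence $f$ is a composition of two double covers.

Now suppose that $f$ is primitive. The order of $G$ is divisible by both three and four, so $G$ contains $A_4$. Therefore $P$ contains the three double transpositions and is transitive on $\{1,2,3,4\}$. Let $P' \subset P$ be the stabiliser of the set $\{1,2\}$. In the chain $P \cap H \subset P' \subset P$ each inclusion has index two, so
\[ k(Y) = M^P \subset M^{P'} \subset M^{P \cap H} \]
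is a chain of two quadratic extensions. The last field contains $M^H = k(C)$, and Lemma~\ref{lem:covers} gives the result.

\end{proof}

The trigonal map on $Y$ plays no role in this bound. We are free to parametrise $Y$ in any way we like, and so we want its genus to be small. Let us call a fibre of $f$ \emph{even} if as a divisor it has the form $2D$.

\begin{lemma}[Even fibres lower the genus]
\label{lem:genus}

Suppose that $f$ is primitive and has exactly $\nu$ even fibres. Then
\[ g(Y) = g(C) + 1 - \nu. \]

\end{lemma}

\begin{proof}

Let $\sigma \in G$ generate an inertia group over a branch point. The contribution of this point to the degree of the ramification divisor of $C \rightarrow \PP^1$ is four minus the number of cycles of $\sigma$. Its contribution for $Y \rightarrow \PP^1$ is three minus the number of cycles of $\sigma$ on the partitions. The possibilities are as follows.
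\[
\begin{array}{c|c|c|c}
\text{cycle type of } \sigma & \text{type on partitions} & \text{contribution for } C & \text{contribution for } Y \\
\hline
(2,1,1) & (2,1) & 1 & 1 \\
(3,1) & (3) & 2 & 2 \\
(2,2) & (1,1,1) & 2 & 0 \\
(4) & (2,1) & 3 & 1
\end{array}
\]
The last two rows are exactly the even fibres. So the degrees of the two ramification divisors differ by $2\nu$. By the Riemann--Hurwitz formula these degrees are $2g(C) + 6$ and $2g(Y) + 4$, and the formula follows.

\end{proof}

\section{Finding even fibres}

To lower the genus we need two even fibres. Two such fibres $2D_1$ and $2D_2$ give a class $D_1 - D_2$ of order dividing two in the Jacobian. We will run this observation backwards. This is the only place where the bound on the genus enters.

\begin{lemma}[Differences fill the Jacobian]
\label{lem:difference}

Let $C$ be a non-hyperelliptic curve of genus $g = 3$ or $4$. Then every point of $J(C)$ is the class of $D_1 - D_2$ for some effective divisors $D_1$ and $D_2$ of degree two.

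\end{lemma}

\begin{proof}

Consider the morphism
\[ \delta: C^4 \rightarrow J(C), \qquad (p_1,p_2,p_3,p_4) \mapsto [p_1 + p_2 - p_3 - p_4]. \]
Its codifferential is, up to signs, the evaluation map
\[ H^0(C, \omega_C) \rightarrow \bigoplus_{i=1}^4 \omega_C|_{p_i}. \]
The source has dimension $g \leq 4$. Vanishing at a general point is a non-trivial condition on any non-zero space of forms, so this map is injective for general $p_1, \ldots, p_4$. Hence $\delta$ is dominant, and it is surjective because $C^4$ is proper.

\end{proof}

\begin{proposition}[Two even fibres exist]
\label{prop:even}

Let $C$ be a non-hyperelliptic curve of genus three or four. Then there is a map $f: C \rightarrow \PP^1$ of degree four with at least two even fibres.

\end{proposition}

\begin{proof}

Choose a point $\eta \in J(C)$ of order exactly two, and use Lemma~\ref{lem:difference} to write $\eta = [D_1 - D_2]$. Since $\eta \neq 0$ we have $D_1 \neq D_2$. Since $2 \eta = 0$ there is a non-constant function $f$ with divisor $2D_1 - 2D_2$. If $D_1$ and $D_2$ had a point in common then $f$ would have degree two, and $C$ would be hyperelliptic. So they are disjoint, $f$ has degree four, and its fibres over $0$ and $\infty$ are $2D_1$ and $2D_2$.

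\end{proof}

\section{Lowering the genus}
\label{sec:descent}

We can now put the pieces together.

\begin{theorem}[Curves of genus at most four]
\label{thm:charzero}

Let $C$ be a curve over $k$ of characteristic zero. If $g(C) \leq 3$ then $s(C) \leq 3$, and if $g(C) = 4$ then $s(C) \leq 5$.

\end{theorem}

\begin{proof}

We may assume that $C$ is non-hyperelliptic of genus three or four, as otherwise $s(C) \leq 1$. Take $f$ as in Proposition~\ref{prop:even}. If $f$ is not primitive then $s(C) \leq 2$ by Lemma~\ref{lem:ferrari}. Otherwise Lemmas~\ref{lem:ferrari} and~\ref{lem:genus} give a curve $Y$ with
\[ g(Y) \leq g(C) - 1, \qquad s(C) \leq s(Y) + 2. \]
If $g(C) = 3$ then $s(Y) \leq 1$ and so $s(C) \leq 3$. This proves the first claim for all curves. If $g(C) = 4$ then the first claim gives $s(Y) \leq 3$, and so $s(C) \leq 5$.

\end{proof}

In genus three the parametrisation can be written out by hand.

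\begin{example}

Let $C$ be a general plane quartic. Projecting from the intersection point of two bitangents gives a map of degree four with two even fibres. If we place these fibres over $x = 0$ and $x = \infty$ and remove the term in $z^3$ then $C$ has an affine equation
\[ (z^2 + b)^2 = x(cz^2 + dz + e). \]
Here $c$ is a constant and $d$, $b$ and $e$ are polynomials in $x$ of degrees at most one, two and two. The resolvent of a quartic $z^4 + pz^2 + qz + r$ is
\[ u^3 + 2pu^2 + (p^2 - 4r)u - q^2. \]
In our case $p = 2b - cx$, $q = -xd$ and $r = b^2 - xe$. Substituting $u = xt$ and dividing by $x^2$ we find the equation
\[ xt(t-c)^2 + 4b\,t(t-c) + 4e\,t - d^2 = 0 \]
for the resolvent curve. This is cubic in $t$ but only quadratic in $x$. So we take $t$ as the parameter and solve for $x$ with one square root. Two more give
\[ z = \frac{1}{2}\left( \sqrt{xt} + \sqrt{2cx - 4b - xt + \frac{2xd}{\sqrt{xt}}} \right). \]

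\end{example}

This formula uses as few square roots as possible. To prove this we use a theorem of Pirola~\cite{Pirola}, which says that a very general principally polarised complex abelian variety of dimension at least three receives no non-constant map from a hyperelliptic curve. Such an abelian variety is simple, so the same holds for curves of genus zero and one.

\begin{proposition}[Three square roots are needed]
\label{prop:sharp}

A very general complex curve $C$ of genus three has $s(C) = 3$.

\end{proposition}

\begin{proof}

The Torelli map is dominant in genus three, so Pirola's theorem applies to $J(C)$. Thus every map from a tower of height at most one to $J(C)$ is constant. In particular $s(C) \geq 2$.

Suppose that $\phi: T_2 \rightarrow C$ is a non-constant map from a tower of height two, and let $\pi: T_2 \rightarrow T_1$ be the top step. The rule $y \mapsto \phi_* \pi^* y$ defines a morphism $T_1 \rightarrow \Sym^2 C$. It is not constant, since the supports of these divisors cover $C$. Its composition with $\Sym^2 C \rightarrow \Pic^2(C) \cong J(C)$ is constant by the first paragraph. So $C$ has a pencil of degree two, which is false for a general curve of genus three. Hence $s(C) \geq 3$, and Theorem~\ref{thm:charzero} gives equality.

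\end{proof}

\section{Specialising towers}

We now allow any characteristic. Rather than analyse wild ramification we will reduce towers modulo $p$. The tool for this is the ruled residue theorem.

\begin{theorem}[The ruled residue theorem]
\label{thm:ohm}

Let $K(t)$ be a rational function field with a valuation, and let $\kappa \subset \kappa'$ be the residue fields of $K$ and $K(t)$. Then either $\kappa'$ is algebraic over $\kappa$, or it is a rational function field in one variable over a finite extension of $\kappa$.

\end{theorem}

\begin{proof}

See~\cite{Ohm}.

\end{proof}

\begin{lemma}[Towers specialise]
\label{lem:specialise}

Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. Let $X$ be a projective scheme over $R$. Then $s(X_k) \leq s(X_{\overline{K}})$.

\end{lemma}

\begin{proof}

Take a tower $T$ of height $n$ with a non-constant map to $X_{\overline{K}}$. The tower and the map are defined over a finite extension of $K$. The integral closure of $R$ in this extension is again a complete discrete valuation ring with residue field $k$. So we may assume that they are defined over $K$, with $T_0 = \PP^1_K$.

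Let $Z \subset X$ be the closure of the image of $T$, with its reduced structure. It is integral, flat and projective over $R$, so its special fibre has dimension one. Let $z$ be the generic point of a one-dimensional component $Z_0$ of this fibre. The local ring $\mathcal{O}_{Z,z}$ is a subring of $K(T)$, and we choose a valuation ring $V$ of $K(T)$ dominating it. Then $V$ dominates $R$, and so $V \cap K = R$.

Let $k_i$ be the residue field of $V \cap K(T_i)$. The degree of a residue extension is at most the degree of the field extension, so $[k_i : k_{i-1}] \leq 2$. The field $k_n$ contains $k(Z_0)$ and is therefore transcendental over $k$. Hence so is $k_0$. As $k$ is algebraically closed, Theorem~\ref{thm:ohm} shows that $k_0$ is a rational function field over $k$. After omitting repetitions the chain $k_0 \subset \cdots \subset k_n$ defines a tower of height at most $n$. The inclusion $k(Z_0) \subset k_n$ gives a non-constant map from this tower to $X_k$.

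\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]

In characteristic zero this is Theorem~\ref{thm:charzero} together with Proposition~\ref{prop:sharp}. In positive characteristic $C$ lifts to a smooth projective curve over the Witt vectors $W(k)$, by Expos\'e III of~\cite{SGA1}. We apply Theorem~\ref{thm:charzero} to the geometric generic fibre and then use Lemma~\ref{lem:specialise}.

\end{proof}

The same lemma lets us treat abelian varieties. A very general abelian fourfold is not isogenous to a Jacobian, so we need one more input. Recall that the Prym variety of a double cover of a curve of genus three, branched at four points, is an abelian fourfold with a polarisation of type $(1,2,2,2)$.

\begin{theorem}[Prym varieties of dimension four]
\label{thm:prym}

Over $\CC$ the Prym map, from the moduli space of such double covers to the moduli space of abelian fourfolds with a polarisation of type $(1,2,2,2)$, is dominant.

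\end{theorem}

\begin{proof}

See~\cite{NR} or~\cite{BCV}.

\end{proof}

\begin{theorem}[Abelian varieties of dimension at most four]
\label{thm:abelian}

Let $A$ be an abelian variety over $k$ with $1 \leq \dim A \leq 4$. Then $s(A) \leq 4$.

\end{theorem}

\begin{proof}

The number $s(A)$ depends only on the isogeny class of $A$. There are two cases which we can treat directly, over any algebraically closed field of characteristic zero. If $A = J(C)$ with $g(C) \leq 3$ then $s(A) \leq s(C) \leq 3$. If $A$ is the Prym variety of a double cover $\widetilde{C} \rightarrow C$ with $g(C) = 3$ and involution $\iota$, then $y \mapsto [y - \iota y]$ is a non-constant map $\widetilde{C} \rightarrow A$. Lemma~\ref{lem:covers} then gives $s(A) \leq s(C) + 1 \leq 4$.

Next let $k = \CC$ and let $A$ be arbitrary. After an isogeny we may assume that $A$ has a principal polarisation if $\dim A \leq 3$, and one of type $(1,2,2,2)$ if $\dim A = 4$. Adding a level structure we view $A$ as a point of a smooth fine moduli space. By dominance of the Torelli map in genus at most three, or by Theorem~\ref{thm:prym}, this space has a dense open subset $U$ whose geometric points fall under the two cases above. Choose a map from $\Spec \CC[\![\epsilon]\!]$ which sends the closed point to $A$ and the generic point into $U$. Lemma~\ref{lem:specialise} applied to the induced abelian scheme gives $s(A) \leq 4$.

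Now let $k$ be any algebraically closed field of characteristic zero. Then $A$ is defined over an algebraically closed subfield $k'$ which embeds in $\CC$. A tower over $\CC$, with its non-constant map to $A$, spreads out over a variety over $k'$. Taking the fibre over a general $k'$-point we obtain $s(A) \leq 4$.

Finally let $k$ have positive characteristic. Then $A$ is isogenous to a principally polarised abelian variety~\cite{Mumford}, and this lifts together with its polarisation to $W(k)$~\cite{Oort}. The result follows from the case of characteristic zero and Lemma~\ref{lem:specialise}.

\end{proof}

\section{Producing constructible points}

For a number field $L$ we write $L^{\mathrm{quad}}$ for the smallest extension of $L$ which is closed under square roots. Its elements are the numbers constructible from $L$ by ruler and compass. A tower defined over $L$ has infinitely many points over this field, and we can push these forwards.

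\begin{corollary}[Constructible points on curves]

Let $C$ be a geometrically irreducible curve of genus at most four over a number field $K$. Then there is a finite extension $L$ of $K$ such that $C$ has infinitely many points over $L^{\mathrm{quad}}$, each obtained from $L$ by at most five square roots.

\end{corollary}

\begin{proof}

Choose $L$ so that the tower $T \rightarrow \PP^1$ of Theorem~\ref{thm:main}, with all its steps and its map to $C$, is defined over $L$. A point of $T$ lying over $\PP^1(L)$ is defined over a field obtained from $L$ by at most five quadratic extensions. There are infinitely many such points, and the map $T \rightarrow C$ has finite fibres.

\end{proof}

For abelian varieties we can say more using the Mordell--Lang theorem for curves, due to Faltings~\cite{Faltings} and Raynaud~\cite{Raynaud}. This says that in characteristic zero an irreducible curve of geometric genus at least two inside an abelian variety meets every subgroup of finite rank in a finite set. For elliptic curves the following statement goes back to Frey and Jarden~\cite{FJ}.

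\begin{corollary}[Constructible points have infinite rank]

Let $A$ be an abelian variety over a number field $K$ with $1 \leq \dim A \leq 4$. Then there is a finite extension $L$ of $K$ such that $A(L^{\mathrm{quad}})$ has infinite rank.

\end{corollary}

\begin{proof}

By Theorem~\ref{thm:abelian} there is a non-constant map from a tower to $A$, defined over some finite extension $L$. As in the previous proof its image $Z$ has infinitely many points over $L^{\mathrm{quad}}$. If $Z$ has geometric genus at least two then the Mordell--Lang theorem gives the result.

Otherwise $Z$ is a translate of an elliptic curve $E \subset A$. Enlarging $L$ we may assume that $E$ is defined over $L$, with equation $y^2 = h(x)$ for a cubic $h$. Consider the curve
\[ y_1^2 = h(x), \qquad y_2^2 = h(x+1) \]
inside $E \times E$. The polynomials $h(x)$ and $h(x+1)$ have different sets of roots. So this curve is geometrically irreducible, and its normalisation is a ramified double cover of $E$ and has genus at least two. It has a point over $L^{\mathrm{quad}}$ above every $x \in L$. By the Mordell--Lang theorem $E(L^{\mathrm{quad}})^2$ has infinite rank, and hence so does $A(L^{\mathrm{quad}})$.

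\end{proof}

\section*{Future questions}

The first question is what happens in genus five. Our argument still applies to a curve of genus five if some point of order two on its Jacobian is a difference of two effective divisors of degree two, and it then gives $s(C) \leq 7$. But such differences now fill only a proper subvariety of the Jacobian, so the general curve needs another idea. Secondly one could ask for the exact value of $s$ on a very general curve of genus four, or on a very general abelian fourfold. Finally there is Zariski's question itself. Our reduction depends on the surjection $S_4 \rightarrow S_3$, which has no analogue in higher degree, so it says nothing directly in genus seven. It does show that the monodromy groups of maps from a general curve need not control those of its covers.

\end{document}
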